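# Cusp revivals from Euler's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boulton, Olver, Pelloni and Smith showed that, at rational times, the solution of the periodic linear Benjamin–Ono equation is a finite linear combination of translates of the initial datum and of its Hilbert transform. We prove this in a few lines, for arbitrary periodic distributions, using only Euler's formula and the fact that a function on a finite set of complex numbers is a polynomial. A second short argument gives the coefficients in closed form, with the least possible number of translates. We also recover the approximate revivals for the intermediate long wave and Smith equations.

## 1. The theorem and its earlier proofs

On $\mathbb T=\mathbb R/2\pi\mathbb Z$, consider the linear Benjamin–Ono equation
$$
u_t=\mathcal Hu_{xx},\qquad u(0,\cdot)=f, \tag{1}
$$
where
$$
\mathcal Hf(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{-\pi}^{\pi}\cot\frac{x-y}{2}\,f(y)\,dy
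$$
is the periodic Hilbert transform. The datum $f=\sum_k\hat f(k)e^{ikx}$ may be any complex periodic distribution.

An operator has *multiplier* $m(k)$ if it multiplies $\hat f(k)$ by $m(k)$ for every $k\in\mathbb Z$. Operators with the same multiplier are equal. The translation $f\mapsto f(\cdot+h)$ has multiplier $e^{ikh}$, and $\mathcal H$ has multiplier $-i\operatorname{sgn}k$, where $\operatorname{sgn}0=0$. Thus (1) reads $\partial_t\hat u=ik|k|\hat u$. Its unique solution is $u(t,\cdot)=U(t)f$, where $U(t)$ has multiplier $e^{itk|k|}$.

Identities below hold in the sense of distributions. For $f\in L^2$ they hold in $L^2$, and hence almost everywhere.

**Theorem 1** (Boulton–Olver–Pelloni–Smith [1]). *Let $t=\pi p/q$, where $p$ and $q\ge1$ are integers. There are constants $a_j,b_j$, depending only on $p$ and $q$, such that for every $f$ the solution of (1) satisfies*
$$
u(t,x)=\sum_{j=0}^{2q-1}\Big[a_j\,f\Big(x+\frac{\pi j}q\Big)-b_j\,\mathcal Hf\Big(x+\frac{\pi j}q\Big)\Big]. \tag{2}
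$$

The series displayed in [1] use the opposite sign of $t$. All our statements hold for both signs.

### Earlier proofs

The proof in [1] introduces "trigonometric polylogarithms", expresses them through Clausen functions, and computes their distributional derivatives. It writes the evolution of a sawtooth in terms of these functions, differentiates to obtain the fundamental solution, and convolves with $f$.

The simplest earlier proof I know is due to Boulton, Macpherson and Pelloni [2, Theorem 1(a)]. Their formula is the one cited in the recent work on the nonlinear equation [3, 4]. For real $f\in L^2$, the proof has four stages.

1. Pair the modes $\pm k$ to write $u$ as the real part of a one-sided series.
2. Express that series through the solution $v$ of the Schrödinger equation with the same datum, obtaining $u=\operatorname{Re}[(I+i\mathcal H)v]$.
3. Quote the Schrödinger revival formula [5, 6, 7]. This is proved separately by finite Fourier inversion and has one Gauss sum for each translate.
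4. Substitute it into the identity of stage 2.

### What is new

**A shorter, self-contained proof (Section 2).** We split the multiplier into its even and odd parts, instead of splitting the solution into positive and negative frequencies. Euler's formula then replaces stages 1, 2 and 4, and a sentence of interpolation replaces the theorem quoted in stage 3. There is no auxiliary equation, frequency projection, reality assumption or Gauss sum. The mean needs no separate treatment, and no infinite series is manipulated.

The proof in [2] is already short, and ours shares its arithmetic input, the periodicity of $e^{itk^2}$ in $k$. The simplification is that almost nothing else is needed. Revivals of the multipliers $\cos tk^2$ and $\sin tk^2$ were used for the beam equation in [8].

**A closed form (Section 3).** Shifting the index in one finite sum gives a second proof, which uses neither interpolation nor Fourier inversion. For $p/q$ in lowest terms it yields exactly $q$ shifts, with coefficients that are single sines and cosines. Completing the square and the quadratic phases of the Talbot images are classical for the Schrödinger equation [9, 10, 11]. I have not seen the resulting formula stated for (1).

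Section 4 recovers the other revival statements of [1]. The proof of Theorem 1 does not depend on Sections 3 and 4.

## 2. Proof of Theorem 1

Put $\eta=e^{i\pi/q}$. Replacing $k$ by $k+2q$ changes $tk^2$ by $4\pi p(k+q)$, so $\cos tk^2$ and $\sin tk^2$ depend only on $\eta^k$. Since $\eta^k$ takes $2q$ values, Lagrange interpolation makes them polynomials in $\eta^k$ of degree less than $2q$:
$$
\cos tk^2=\sum_{j=0}^{2q-1}a_j\eta^{jk},\qquad \sin tk^2=\sum_{j=0}^{2q-1}b_j\eta^{jk}\qquad(k\in\mathbb Z).
$$
By Euler's formula, for every integer $k$, including $0$,
$$
e^{itk|k|}=\cos tk^2+i\operatorname{sgn}(k)\sin tk^2. \tag{3}
$$
Hence $U(t)$ has multiplier $\sum_j\big(a_j+i\operatorname{sgn}(k)\,b_j\big)\eta^{jk}$, which is the multiplier of the right side of (2). ∎

## 3. The coefficients in closed form

**Theorem 2.** *Let $t=\pi p/q$ with $q\ge1$ and $\gcd(p,q)=1$. Put*
$$
J=\Big\{\frac q2+m:\ m=0,\dots,q-1\Big\},\qquad G=\sum_{j\in J}e^{-itj^2}.
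$$
*Then $|G|=\sqrt q$. With $\phi_j=tj^2+\arg G$, the solution of (1) is*
$$
u(t,x)=\frac1{\sqrt q}\sum_{j\in J}\big[\cos\phi_j\;f(x+2tj)+\sin\phi_j\;\mathcal Hf(x+2tj)\big]. \tag{4}
$$

The shifts $2tj=\pi p+2\pi pm/q$ are integer multiples of $\pi/q$, so (4) implies Theorem 1 with real coefficients. They are distinct modulo $2\pi$ because $\gcd(p,q)=1$.

*Proof.* The function $j\mapsto e^{-itj^2}$ has period $q$ on $\frac q2+\mathbb Z$, since there
$$
t\big((j+q)^2-j^2\big)=\pi p(2j+q)\in2\pi\mathbb Z.
$$
A sum over a full period is unchanged by shifting the index. Therefore, for every $k\in\mathbb Z$,
$$
\sum_{j\in J}e^{-itj^2}e^{2itjk}=e^{itk^2}\sum_{j\in J}e^{-it(j-k)^2}=G\,e^{itk^2}. \tag{5}
$$

By (5) and Parseval's identity, the operator $g\mapsto\sum_{j\in J}e^{-itj^2}g(\cdot+2tj)$ multiplies $L^2$ norms by $|G|$. If $g$ is the indicator of a short arc, its $q$ translates have disjoint supports, so its norm is multiplied by $\sqrt q$. Hence $|G|=\sqrt q$.

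Dividing (5) by $G$ gives the upper signs in
$$
e^{\pm itk^2}=\frac1{\sqrt q}\sum_{j\in J}e^{\mp i\phi_j}e^{2itjk}.
$$
The lower signs follow by conjugating and replacing $k$ by $-k$. Add and subtract these identities and substitute into (3):
$$
e^{itk|k|}=\frac1{\sqrt q}\sum_{j\in J}\big(\cos\phi_j-i\operatorname{sgn}(k)\sin\phi_j\big)e^{2itjk}.
$$
This is (4). ∎

For example, at $t=\pi/2$ we have $J=\{1,2\}$ and $G=1-i$, so
$$
u(\pi/2,x)=\tfrac12\big[f(x)+f(x+\pi)-\mathcal Hf(x)+\mathcal Hf(x+\pi)\big].
$$

## 4. Consequences

### 4.1. The Riemann problem

Let $f$ be the periodic unit step, equal to $1$ on $(0,\pi)$ and $0$ on $(-\pi,0)$. Integrating the cotangent kernel gives $\mathcal Hf(x)=\pi^{-1}\log|\tan(x/2)|$. By (4),
$$
u(t,x)=\frac1{\sqrt q}\sum_{j\in J}\Big[\cos\phi_j\;f(x+2tj)+\frac{\sin\phi_j}{\pi}\log\Big|\tan\Big(\frac x2+tj\Big)\Big|\Big].
$$
This is the profile found in [1]: a step function plus finitely many logarithmic cusps.

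### 4.2. The fundamental solution

Let $\mu$ be the periodic Dirac mass at $0$, so that $\mathcal H\mu=\frac1{2\pi}\,\mathrm{p.v.}\cot(x/2)$. By (4),
$$
U(t)\mu=\frac1{\sqrt q}\sum_{j\in J}\Big[\cos\phi_j\;\mu(x+2tj)+\frac{\sin\phi_j}{2\pi}\,\mathrm{p.v.}\cot\Big(\frac x2+tj\Big)\Big].
$$
This distribution is singular at each of the $q$ points $-2tj$. It has a pole there if $\sin\phi_j\neq0$, and a nonzero point mass otherwise. Since $\mu$ and $\mathcal H\mu$ are smooth away from $0$, no formula for $U(t)$ in terms of translates of $f$ and $\mathcal Hf$ can use fewer than $q$ distinct shifts.

### 4.3. The intermediate long wave and Smith equations

For $\delta>0$, the dispersion relations of these equations are
$$
\omega_I(k)=k^2\coth(\delta k)-\frac k\delta,\qquad \omega_S(k)=k\sqrt{k^2+\frac1\delta},
$$
with $\omega_I(0)=0$. Let $u_I$ and $u_S$ be the solutions obtained from $f$ by the multipliers $e^{it\omega_I(k)}$ and $e^{it\omega_S(k)}$. Let $\Lambda$ have multiplier $k^{-2}$ for $k\ne0$ and $0$ for $k=0$. For fixed $t$, put
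$$
g=\cos\Big(\frac t{2\delta}\Big)\big(f-\hat f(0)\big)-\sin\Big(\frac t{2\delta}\Big)\mathcal Hf.
$$

**Proposition 3.** *For every real $t$ and every periodic distribution $f$,*
$$
u_I(t,\cdot)=\big(U(t)f\big)(\cdot-t/\delta)+E_I,
$$
$$
u_S(t,\cdot)=\hat f(0)+U(t)\Big(g+\frac t{8\delta^2}\mathcal H\Lambda g\Big)+E_S,
$$
*where $E_I$ and $E_S$ have mean zero and, for $k\ne0$,*
$$
|\hat E_I(k)|\le\frac{2|t|k^2}{e^{2\delta|k|}-1}\,|\hat f(k)|,\qquad
|\hat E_S(k)|\le\frac{|t|}{16\delta^3}\Big(1+\frac{|t|}{8\delta}\Big)\frac{|\hat f(k)|}{k^4}.
$$

*Proof.* All three evolutions preserve the mean, and $g$ has mean zero, so both errors have mean zero. Let $k\ne0$ and $\sigma=\operatorname{sgn}k$. The first bound follows from $|e^{ia}-e^{ib}|\le|a-b|$ and
$$
\omega_I(k)-\Big(k|k|-\frac k\delta\Big)=\frac{2\sigma k^2}{e^{2\delta|k|}-1}.
$$

For the second, define $s$ by $\omega_S(k)=\sigma\big(k^2+\frac1{2\delta}-s\big)$, and put $s_0=1/(8\delta^2k^2)$. Taylor's theorem for $\sqrt{1+z}$, evaluated at $z=1/(\delta k^2)>0$, gives
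$$
0\le s\le s_0,\qquad |s-s_0|\le\frac1{16\delta^3k^4}.
$$
Euler's formula gives $\hat g(k)=e^{i\sigma t/(2\delta)}\hat f(k)$. Therefore
$$
|\hat E_S(k)|=\big|e^{-i\sigma ts}-1+i\sigma ts_0\big|\,|\hat f(k)|
\le\Big(\frac{t^2s_0^2}{2}+|t|\,|s-s_0|\Big)|\hat f(k)|,
$$
which yields the stated bound. ∎

At $t=\pi p/q$, Theorem 1 or 2 turns the main terms into finite sums of translates. The error $E_I$ is always smooth, because its Fourier coefficients decay exponentially.

For the Dirac mass, $\hat E_S(k)=O(k^{-4})$, so $E_S\in C^2$. For the unit step, $|\hat f(k)|\le1/(\pi|k|)$, so $E_S\in C^3$ and
$$
\|E_S\|_\infty\le\frac{|p|\,\zeta(5)}{8q\delta^3}\Big(1+\frac{\pi|p|}{8q\delta}\Big),
$$
where $\zeta$ is the Riemann zeta function. These are the approximate revivals of [1]. The last bound is one quarter of the bound given there.
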